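# MORSE RELATIONS FOR LIGHT RAYS UNDER A SHARP CONVEXITY ASSUMPTION

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

We prove Morse relations for the light rays from an event to an observer in an open region $\Lambda$ of an arbitrary spacetime. The rays may be degenerate, no adapted field of observers is needed, and the compactness assumption concerns only the lightlike geodesics received by the observer. The one condition on $\Lambda$ is that it contain every limit of its lightlike segments whose endpoints belong to it. In strongly causal spacetimes of dimension at least three, this condition is also necessary. As an application, a null pseudoconvex spacetime which embeds conformally into a globally hyperbolic one is causally simple.

## INTRODUCTION

In General Relativity, the images of a flash emitted at an event $p$ and seen by an observer $\gamma$ are the lightlike geodesics from $p$ to $\gamma$. By the Fermat principle of Kovner [18] and Perlick [23], they are the stationary points of the arrival time among lightlike curves. One therefore expects the topology of the space of these curves to bound the number of images from below. The Morse relations are the precise form of this expectation.

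Such relations were obtained by Uhlenbeck [26] in globally hyperbolic spacetimes, by Giannoni and Masiello [10] for orthogonal splittings, and by Giannoni, Masiello and Piccione [11] for stably causal regions with smooth convex boundary. Germinario [9] treated conjugate configurations. Later work includes stationary spacetimes [7], Kerr–Newman black holes [14], and multiplicity results in the presence of a causal Killing field [5]. The survey [6] describes the present state of the subject, and explains why the Sobolev spaces of lightlike curves are not smooth manifolds.

To our knowledge, the most general statement for regions with nonsmooth boundary is still Theorem 1.5 of Giannoni, Masiello and Piccione [12]. It assumes that the closure of the region $\Lambda$ is light convex, that the sublevels of the arrival time are precompact, and that $p$ and $\gamma$ are nonconjugate. It also requires a timelike vector field whose integral curves lead out of the future of $p$. We extend that theorem in four directions:

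* the assumption on the vector field is removed;
* light convexity is replaced by a weaker condition, which we prove to be necessary in strongly causal spacetimes of dimension at least three;
* precompactness of all trial curves is replaced by a condition on the lightlike geodesics received by $\gamma$ during the time interval under study;
* the rays may be degenerate, and $\gamma$ need not be injective or start outside the future of $p$.

The result also has a consequence in causality theory. It was conjectured in [2] that strongly causal, null pseudoconvex spacetimes are causally simple (see the discussion in [15]). We prove this for all open subsets of globally hyperbolic spacetimes. The opposite implication for such subsets is due to Hedicke and Suhr [16]. The equivalence was known for interiors of globally hyperbolic spacetimes with smooth timelike boundary, also in the Finsler case, by Herrera and Sánchez [17]. A Riemannian counterpart is in [15].

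The proof rests on a new shortening procedure. As in [12], we use short lightlike geodesics from a point to a timelike line, together with their midpoints, in the spirit of Birkhoff's process. However, we start at the observer, proceed backwards, and stop as soon as a small fixed amount of time has been gained. Every new arc is then close to a lightlike geodesic received by $\gamma$. This lets us prove that the arc lies in $\Lambda$, even where the auxiliary timelike lines do not. For that step we use an open-and-closed argument of the kind found in [15,16]. Near a ray we use Milnor's broken geodesics [20], the second variation of the arrival time (cf. [24]), and the critical groups of Gromoll and Meyer [13].

## 1. STATEMENT OF THE RESULTS AND DISCUSSION OF THE ASSUMPTIONS

Let $(\mathcal M,\langle\cdot,\cdot\rangle)$ be a smooth time oriented Lorentzian manifold of dimension $n\ge2$. Let $\Lambda\subset\mathcal M$ be open, let $p\in\Lambda$, and let $\gamma:\,]\alpha,\beta[\,\to\Lambda$ be a smooth future pointing timelike curve not passing through $p$. We write $J^+(p,\Lambda)$ and $I^+(p,\Lambda)$ for the causal and the chronological future of $p$ in the spacetime $\Lambda$. Our convexity assumption is the following.

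**(A)** *If lightlike geodesics $w_k:[0,1]\to\Lambda$ converge uniformly to a lightlike geodesic $w:[0,1]\to\mathcal M$, and $w(0),w(1)\in\Lambda$, then $w([0,1])\subset\Lambda$.*

Condition (A) is trivially true if $\Lambda=\mathcal M$. It also holds if $\Lambda$ is *null pseudoconvex*. This means that, for each compact $K\subset\Lambda$, the lightlike segments of $\Lambda$ with endpoints in $K$ all lie in one compact subset of $\Lambda$.

We use the trial curves of [12]. Let $\mathcal B$ be the set of pairs $(z,s)$, where $z:[0,1]\to\Lambda$ is a continuous curve from $p$ to $\gamma(s)$ made of finitely many pieces, each of which is constant or an affinely parameterized future pointing lightlike geodesic. We give $\mathcal B$ the product of the uniform topology and the topology of $\mathbb R$. We write $z$ for the pair, and call $\tau(z)=s$ its *arrival time*. Set
$$\mathcal B^c=\{\tau\le c\},\qquad \mathcal B^{<c}=\{\tau<c\},\qquad \mathcal B^\beta=\mathcal B .$$
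A *light ray* is an element of $\mathcal B$ which is an unbroken geodesic. The set of light rays is denoted by $\mathcal G$.

Fix any future pointing unit timelike field $W$ on $\mathcal M$, and put $\omega=-\langle W,\cdot\rangle$. The *length* of a future pointing causal curve will always mean the integral of $\omega$ along it. For $z\in\mathcal B$, let $L(z)$ be its length, and let $\hat z:[0,L(z)]\to\Lambda$ be the same curve run backwards and parameterized by length. A *backward geodesic* is a past pointing lightlike geodesic of $\mathcal M$ parameterized by length. We say that curves defined on $[0,r_k]$ *converge* to a curve defined on $[0,r]$ if $r_k\to r$ and the curves, prolonged by their final values, converge uniformly.

**Definition 1.1.** A backward geodesic $\sigma:[0,r]\to\mathcal M$ with $\sigma(0)=\gamma(c)$ is *approachable at $c$* if it is a limit of curves $\hat z_k|_{[0,r_k]}$ with $z_k\in\mathcal B$ and $\tau(z_k)\to c$. A *ghost ray at $c$* is an inextendible backward geodesic issuing from $\gamma(c)$, all of whose compact initial segments are approachable at $c$.

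In particular, there is no ghost ray at $c$ if every past inextendible lightlike geodesic from $\gamma(c)$ leaves the closure of $J^+(p,\Lambda)$. This is always the case when $\mathcal M$ is globally hyperbolic.

**Definition 1.2.** Let $w\in\mathcal G$ and $c=\tau(w)$. The *index* $\mu(w)$ is the number of points $w(t)$, $0<t<1$, conjugate to $p$ along $w$, counted with multiplicity. The *nullity* $\nu(w)$ is the multiplicity of $w(1)$ as a conjugate point. The ray is *isolated* if it is an isolated point of $\mathcal G$. Given a field $\mathbb K$, we set
$$C_l(w)=H_l(\mathcal B^{<c}\cup\{w\},\mathcal B^{<c};\mathbb K),\qquad \mathcal P_w(\kappa)=\sum_l\dim C_l(w)\,\kappa^l .$$

We denote by $\mathcal P(X,Y)$ the Poincaré series of a pair of spaces, with respect to singular homology over $\mathbb K$. Our main result is the following.

**Theorem 1.3.** *Assume* (A). *Let $\alpha<a<b\le\beta$ and $I=[a,b]\,\cap\,]\alpha,\beta[$. Suppose that:*

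$\mathrm G_1)$ *there is no ghost ray at any $c\in I$;*

$\mathrm G_2)$ *every light ray with arrival time in $I$ is isolated.*

*Then only finitely many light rays arrive during each compact subinterval of $I$. For every field $\mathbb K$ there is a formal series $S$, with coefficients in $\mathbb N\cup\{+\infty\}$, such that*
$$\sum_{w\in\mathcal G,\ a<\tau(w)\le b}\mathcal P_w(\kappa)=\mathcal P(\mathcal B^b,\mathcal B^a)(\kappa)+(1+\kappa)S(\kappa).\tag{1.1}$$
*Each $\mathcal P_w$ is a polynomial whose terms have degrees between $\mu(w)$ and $\mu(w)+\nu(w)$. A ray with $\nu(w)=0$ is automatically isolated, and it satisfies $\mathcal P_w=\kappa^{\mu(w)}$.*

**Remark 1.4.** If $\gamma(a)\notin J^+(p,\Lambda)$, then $\mathcal B^a=\emptyset$. If in addition $b=\beta$ and all rays have nullity zero, (1.1) becomes
$$\sum_{w\in\mathcal G}\kappa^{\mu(w)}=\mathcal P(\mathcal B)(\kappa)+(1+\kappa)S(\kappa).$$
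This is the conclusion of [12, Theorem 1.5]. We check in the Appendix that the assumptions of that theorem imply ours.

**Corollary 1.5.** *Assume that* (A) *holds, that there are no ghost rays, and that some point of $\gamma$ is not in $J^+(p,\Lambda)$.*

(a) *If $\mathcal B\ne\emptyset$, then $\tau$ attains its minimum at a light ray.*

(b) *If $H_*(\mathcal B;\mathbb K)$ is infinite dimensional for some $\mathbb K$, there are infinitely many light rays. This happens if $\Lambda$ is connected and noncontractible and $\mathcal B$ has the homotopy type of its based loop space.*

The next result shows that (A) cannot be weakened.

**Theorem 1.6.** *Let $\mathcal M$ be strongly causal, $n\ge3$, and suppose that* (A) *fails. Then $p$ and $\gamma:\,]-\eta,\eta[\,\to\Lambda$ can be chosen so that there are no ghost rays and no light rays, while $\mathcal B^0=\emptyset$ and $\mathcal B^s\ne\emptyset$ for all $s>0$. In particular* (1.1) *fails, and $J^+(p,\Lambda)$ is not closed in $\Lambda$.*

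Recall that a spacetime is *causally simple* if it is causal and the causal future and past of every point are closed.

**Theorem 1.7.** *Let $\Lambda$ be a connected open subset of a globally hyperbolic spacetime of dimension $n\ge3$. The following are equivalent:*

(a) *$\Lambda$ satisfies* (A);

(b) *$\Lambda$ is null pseudoconvex;*

(c) *the relations* (1.1) *hold for all $p,\gamma,a,b$ satisfying* $\mathrm G_2)$;

(d) *$J^+(p,\Lambda)$ is closed in $\Lambda$ for every $p\in\Lambda$;*

(e) *$\Lambda$ is causally simple.*

*For $n=2$, conditions* (a) *and* (b) *are equivalent and imply the others.*

**Remark 1.8.** Conditions (b) and (e) are conformally invariant, so a conformal embedding suffices for their equivalence. By Low [19], (b) means that the space of lightlike geodesics of $\Lambda$ is Hausdorff. The implication (e)$\Rightarrow$(b) is the theorem of [16], of which Section 6 gives a different proof for $n\ge3$. We do not settle the conjecture of [2] for spacetimes which admit no such embedding.

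## 2. SHORT LIGHTLIKE GEODESICS AND A CONTINUATION LEMMA

Let $d$ be the distance of the Riemannian metric $\langle\cdot,\cdot\rangle+2\,\omega\otimes\omega$. Each curve $\hat z$ is $\sqrt2$-Lipschitz for $d$. Call a lightlike vector $v$ *unit* if $|\omega(v)|=1$. Backward geodesics are the projections of the orbits of a smooth vector field on the bundle of past pointing unit lightlike vectors, and this bundle has compact fibres. Hence they depend continuously on their initial vectors. Moreover, a backward geodesic of finite length which stays in a compact set is extendible.

**Lemma 2.1.** *Let $z_k$ be monotone reparameterizations of time oriented broken lightlike geodesics, converging uniformly to a curve $z$ in $\mathcal M$. Then their lengths are bounded, $z$ is rectifiable, and the integrals of $\omega$ over corresponding subarcs converge. In particular, $L(z)$, $\hat z(r)$ and*
$$r(z,\lambda)=\text{length of }z|_{[\lambda,1]}$$
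*are continuous in $z\in\mathcal B$ and in the real variables.*

**Proof.** Cover the limit curve by finitely many relatively compact charts, each having a coordinate $t$ with timelike gradient. In such a chart, the Riemannian length of a causal arc is at most a constant times the increment of $t$. Thus the $z_k$ have bounded variation, uniformly in $k$, and Helly's theorem gives the convergence of the integrals. The continuity of $\hat z$ follows from the identity $z(\lambda)=\hat z(r(z,\lambda))$ and the Lipschitz bound. $\square$

Fix a covering of $\mathcal M$ by convex open sets whose nonempty pairwise intersections are convex [22, Ch. 5]. Two points $x,y$ of a member $U$ are joined by a unique geodesic segment in $U$. Write $x\preceq y$ if this segment is future causal or constant, and $x\ll y$ if it is future timelike. We use the following standard facts [22, Ch. 10 and 14].

**(C1)** On $U$, the relation $\preceq$ is a closed partial order, equal to the causal relation of $U$. The relation $\ll$ is open. Each of $x\ll y\preceq y'$ and $x\preceq y\ll y'$ implies $x\ll y'$.

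**(C2)** If $x\preceq x'\preceq y$ and the segment from $x$ to $y$ is lightlike or constant, then $x'$ lies on this segment.

**Lemma 2.2.** *Let $\Gamma$ be a compact future timelike arc in $U$, with initial point $y_-$ and final point $y_+$. Let $x\in U$ satisfy $x\not\preceq y_-$ and $x\ll y_+$. Then there is exactly one $y\in\Gamma$ such that the segment from $x$ to $y$ is future lightlike or constant. We call this segment the* link *from $x$ to $\Gamma$.*

*The link depends continuously on $x$ and $\Gamma$, and smoothly if $x\notin\Gamma$. If $x'\preceq x$, the link from $x'$ ends no later than the link from $x$. It ends strictly earlier if $x'\ll x$.*

**Proof.** Take the first $y\in\Gamma$ with $x\preceq y$. By (C1), the relation $x\ll y$ is false, while $x\ll y'$ for all later points $y'$. This gives existence and uniqueness, and uniqueness gives continuity. Smoothness follows from the implicit function theorem, since $\Gamma$ is transversal to the light cone of $x$. The comparison statements follow from (C1). $\square$

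**Lemma 2.3.** *Every $q\in J^+(p,\Lambda)$ is reached from $p$ by a broken future pointing lightlike geodesic in $\Lambda$.*

**Proof.** Subdivide a causal curve from $p$ to $q$ so finely that, for consecutive points $x\preceq y$, the set $\{x':x\preceq x'\preceq y\}$ is a compact subset of $\Lambda$. Follow a lightlike geodesic from $x$ up to its last point $x'\preceq y$. The segment from $x'$ to $y$ is lightlike or constant, and both segments lie in that set. $\square$

**From now until the end of Section 5 we assume (A).** In the next lemma $\sigma$ is allowed to meet $\partial\Lambda$.

**Lemma 2.4 (Continuation).** *Let $\sigma:[0,t]\to\mathcal M$ be a backward geodesic with $\sigma(0)\in\Lambda$. Let $\varphi_k:[0,t_k]\to\Lambda$ be continuous curves converging to $\sigma$. Let $v_k$ be future pointing unit lightlike vectors at $\varphi_k(t_k)$ converging to $-\dot\sigma(t)$. Then, for large $k$, the geodesic segment of length $t_k$ with initial vector $v_k$ is contained in $\Lambda$.*

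**Proof.** The bundle of unit lightlike vectors is locally trivial. So we can choose continuous future pointing unit lightlike fields $V_k$ along $\varphi_k$ which converge uniformly to $-\dot\sigma$ and satisfy $V_k(t_k)=v_k$.

Let $g_{k,s}$ be the geodesic segment of length $s$ with initial vector $V_k(s)$. For large $k$ it exists for all $s\in[0,t_k]$, and it ends near $\sigma(0)$. Thus both of its endpoints belong to $\Lambda$. The set of $s$ for which $g_{k,s}\subset\Lambda$ contains $0$ and is open. It is closed by (A). Hence it contains $t_k$. $\square$

**Lemma 2.5.** *Suppose that there is no ghost ray at $c$.*

(a) *There are a compact set $Q\ni\gamma(c)$ and a number $L_0>0$ such that every geodesic approachable at $c$ lies in $Q$ and has length less than $L_0$.*

(b) *Every sequence of light rays $w_k$ with $\tau(w_k)\to c$ has a subsequence converging to a light ray.*

**Proof.** Initial segments and limits of approachable geodesics are approachable. Take a sequence of approachable geodesics, of lengths $r_k$. We may assume that their initial vectors converge. Let $\sigma:[0,r_*[\,\to\mathcal M$ be the inextendible backward geodesic with the limit initial vector. If $\limsup r_k\ge r_*$, then $\sigma$ is a ghost ray. So $\limsup r_k<r_*$, and a subsequence converges to a compact segment of $\sigma$. This proves (a).

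The same argument applies to the curves $\hat w_k$. It gives a subsequence converging to a backward geodesic from $\gamma(c)$ to $p$. This geodesic is nonconstant, and it lies in $\Lambda$ by (A). $\square$

## 3. SHORTENING FROM THE OBSERVER

Throughout this section we fix a value $c$ at which there is no ghost ray, and we take $Q$ and $L_0$ from Lemma 2.5.

The *vertical arc* through a point $y$ is the integral curve of $W$ through $y$, restricted to $[-h,h]$. Put $\Gamma_0=\gamma|_{[c-h,c+h]}$. By compactness we can choose $h>0$, and then $\delta>0$, so small that:

(i) the $10\delta$-neighborhood of $Q$ is relatively compact, and for each $y$ in it, the $20\delta$-neighborhood of the vertical arc through $y$ lies in one member of the convex covering; the same holds for the $20\delta$-neighborhood of $\Gamma_0$;

(ii) for such $y$, the link from $x$ to the vertical arc through $y$ exists whenever $d(x,y)\le10\delta$;

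(iii) the link from $x$ to $\Gamma_0$ exists and lies in $\Lambda$ whenever $d(x,\gamma(c))\le10\delta$.

The vertical arcs are not required to lie in $\Lambda$.

Let $z\in\mathcal B$, with $|\tau(z)-c|<h$ and $d(\hat z(0),\gamma(c))<\delta/2$. We define, as far as possible, a chain of links $C(z,r)$ from $\hat z(r)$ to $\Gamma_0$.

* For $0\le r\le2\delta$, the chain $C(z,r)$ is the link from $\hat z(r)$ to $\Gamma_0$. We put $m_0=\gamma(c)$.
* Let $j\ge1$, and suppose that $C(z,(j+1)\delta)$ has been defined. Let $m_j=m_j(z)$ divide its first link into two parts of equal length, and let $\Gamma_j$ be the vertical arc through $m_j$. For $(j+1)\delta<r\le(j+2)\delta$, the chain $C(z,r)$ consists of the link from $\hat z(r)$ to $\Gamma_j$, the link from its endpoint to $\Gamma_{j-1}$, and so on down to $\Gamma_0$.

Let $y_i(z,r)$ be the vertex of the chain on $\Gamma_i$. Define $T(z,r)\in[c-h,c+h]$ by $y_0(z,r)=\gamma(T(z,r))$.

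At $r=(j+1)\delta$, the second rule reproduces the previous chain, with its first link cut at $m_j$. Therefore the chain and $T$ depend continuously on $(z,r)$, and $y_j(z,r)\to m_j$ as $r\downarrow(j+1)\delta$. By Lemma 2.2, every vertex moves towards the past as $r$ increases. In particular,
$$T(z,0)=\tau(z),\qquad T(z,\cdot)\ \text{is nonincreasing}.$$

**Definition 3.1.** The pair $(z,r)$ is *admissible* if $r\le\min\{L(z),L_0\}$ and, for all $t\le r$, the chain $C(z,t)$ is defined and satisfies
$$d(\hat z(t),Q)\le\delta,\qquad d\big(y_i(z,t),\hat z(i\delta)\big)\le\delta\quad\text{for each of its vertices}.\tag{3.1}$$

Under (3.1), the link to $\Gamma_i$ starts within $4\delta$ of $m_i$, well inside the range allowed by (ii) and (iii). Consequently, for fixed $z$, the admissible values of $r$ form a closed interval.

**Lemma 3.2.** *Let $(z_k,r_k)$ be admissible, with $\tau(z_k)\to c$ and $T(z_k,r_k)\to c$. Then, along a subsequence:*

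(a) *$\hat z_k|_{[0,r_k]}$ converges to a backward geodesic $\sigma:[0,r]\to\mathcal M$, approachable at $c$;*

(b) *those vertices $y_i(z_k,r_k)$ and those points $m_i(z_k)$, $(i+1)\delta\le r_k$, which are defined converge to $\sigma(i\delta)$;*

(c) *$C(z_k,r_k)\subset\Lambda$ for large $k$.*

**Proof.** By the Arzelà–Ascoli theorem we may assume that $\hat z_k|_{[0,r_k]}$ converges to a Lipschitz curve $\sigma$. We may also assume that the numbers of links and of points $m_i(z_k)$ do not depend on $k$, and that $m_i(z_k)\to\bar m_i$. By (C1), $\sigma(t')\preceq\sigma(t)$ whenever $0\le t'-t\le2\delta$. By Lemma 2.1, the integral of $\omega$ over $\sigma|_{[0,t]}$ is $-t$.

We claim that
$$y_i(z_k,t_k)\to\bar m_i\tag{3.2}$$
for every sequence $t_k\le r_k$ at which this vertex is defined. For $i=0$ this follows from
$$T(z_k,r_k)\le T(z_k,t_k)\le\tau(z_k).$$
Assume the claim for $i-1$. A cluster point $y$ of $y_i(z_k,t_k)$ lies on the vertical arc through $\bar m_i$, no later than $\bar m_i$. The link from $y$ to the limit of the arcs $\Gamma_{i-1}$ ends at $\lim y_{i-1}(z_k,t_k)=\bar m_{i-1}$. The link from $\bar m_i$ ends at $\lim y_{i-1}(z_k,(i+1)\delta)=\bar m_{i-1}$ as well. By the strict comparison in Lemma 2.2, $y=\bar m_i$. This proves (3.2).

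Suppose that the chains reach $\Gamma_j$, and that $\bar m_j=\sigma(j\delta)$, as is true for $j=0$. Put $t=\min\{r,(j+2)\delta\}$. By (3.2), the first link of $C(z_k,\min\{r_k,(j+2)\delta\})$ converges to a lightlike or constant segment from $\sigma(t)$ to $\sigma(j\delta)$. By (C2), $\sigma|_{[j\delta,t]}$ runs monotonically along this segment, so it is a backward geodesic. If $\bar m_{j+1}$ is defined, it is the midpoint $\sigma((j+1)\delta)$. We may thus proceed by induction on $j$. Consecutive intervals $[j\delta,t]$ overlap in intervals of length $\delta$, so $\sigma$ has no corners. This proves (a) and (b).

We prove (c). The link to $\Gamma_0$ lies in $\Lambda$ by (iii). Consider the link to $\Gamma_i$, with $i\ge1$. Suppose that it starts at the final point of a curve $\varphi_k:[0,t_k]\to\Lambda$, and that $\varphi_k$ converges to $\sigma|_{[0,t]}$ for some $t\ge(i+1)\delta$. For the first link of the chain this is true with $\varphi_k=\hat z_k|_{[0,r_k]}$.

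By (b), the length of the link tends to $t-i\delta$, which lies in $]0,t[$. Its unit initial vector tends to $-\dot\sigma(t)$. By Lemma 2.4, its prolongation to length $t_k$ lies in $\Lambda$ for large $k$. In particular the link lies in $\Lambda$. The part of the prolongation beyond the link, read backwards, is a curve in $\Lambda$ converging to $\sigma|_{[0,i\delta]}$. It serves as $\varphi_k$ for the next link. Descending induction on $i$ completes the proof. $\square$

**Lemma 3.3.** *For small $\varepsilon_0>0$, the set*
$$\mathcal D=\{(z,r)\ \text{admissible}:\ c-\varepsilon_0<T(z,r)\le\tau(z)<c+\varepsilon_0\}$$
*has the following properties.*

(a) *If $(z,r)\in\mathcal D$, then $C(z,r)\subset\Lambda$. If also $r\ge2\delta$, no link of $C(z,r)$ is constant.*

(b) *$\mathcal D$ is open in $\{(z,r):0\le r\le L(z)\}$.*

(c) *If $|\tau(z)-c|<\varepsilon_0$, the set $\{r:(z,r)\in\mathcal D\}$ is either $[0,L(z)]$, or a nonempty interval $[0,r_0[$ with $T(z,r)\to c-\varepsilon_0$ as $r\uparrow r_0$.*

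**Proof.** For small $\varepsilon_0$, every $(z,r)\in\mathcal D$ satisfies (a), has $r<L_0$, and satisfies (3.1) at $t=r$ with $\delta/2$ in place of $\delta$. It also satisfies $d(m_i,\hat z(i\delta))\le\delta/2$ whenever $(i+1)\delta\le r$. Indeed, a sequence of counterexamples with $\varepsilon_0\to0$ would contradict Lemmas 3.2 and 2.5(a).

The same statements hold for $(z,t)$ with $t\le r$, since these pairs also belong to $\mathcal D$. By continuity of the construction, all pairs near $(z,r)$ are admissible. This proves (b).

The set in (c) is therefore a relatively open interval containing $0$. If it is $[0,r_0[$, then $(z,r_0)$ is admissible but not in $\mathcal D$. Hence $T(z,r_0)=c-\varepsilon_0$. $\square$

Let $K_c$ be the set of light rays with arrival time $c$.

**Proposition 3.4.** *Let $\mathcal U$ be a neighborhood of $K_c$ in $\mathcal B$, possibly empty if $K_c=\emptyset$. For all small $\varepsilon>0$ there is a continuous map $H:[0,1]\times\mathcal B^{c+\varepsilon}\to\mathcal B^{c+\varepsilon}$ such that:*

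(a) *$H(0,z)=z$ and $\tau(H(u,z))\le\tau(z)$;*

(b) *$H(u,w)=w$ for $w\in K_c$;*

(c) *$H(1,\mathcal B^{c+\varepsilon})\subset\mathcal B^{c-\varepsilon}\cup\mathcal U$;*

(d) *$H(1,\mathcal B^c)\subset\mathcal B^{<c}\cup K_c$.*

**Proof.** Suppose that $(z,r(z,\lambda))\in\mathcal D$. Let $\Phi(z,\lambda)$ be the curve equal to $z$ on $[0,\lambda]$ and to the chain $C(z,r(z,\lambda))$ on $[\lambda,1]$. We parameterize the chain affinely on each link, in the unique way which makes $\omega$ of the velocity continuous at the vertices. This parameterization does not change when a link is cut in two. By Lemmas 2.1 and 3.3(a), $\Phi$ is a continuous map into $\mathcal B$, and
$$\tau(\Phi(z,\lambda))=T(z,r(z,\lambda)),\qquad \Phi(z,1)=z.$$
Also $\Phi(w,\lambda)=w$ for $w\in K_c$.

Let $2\varepsilon<\varepsilon_0$ and $c-2\varepsilon\le\tau(z)\le c+\varepsilon$. The function
$$\Theta(z,\lambda)=T(z,r(z,\lambda))+\varepsilon\lambda$$
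is continuous and strictly increasing in $\lambda$, and $\Theta(z,1)\ge c-\varepsilon$. Let $\lambda(z)$ be the solution of $\Theta(z,\lambda)=c-\varepsilon$, if there is one. If there is none, Lemma 3.3(c) shows that $\Theta(z,\cdot)$ is defined on all of $[0,1]$, and we put $\lambda(z)=0$.

Strict monotonicity and Lemma 3.3(b) show that $\lambda(z)$ is continuous. It equals $1$ when $\tau(z)=c-2\varepsilon$. Define
$$H(u,z)=\Phi\big(z,\,1-u+u\lambda(z)\big)\quad\text{if }\tau(z)\ge c-2\varepsilon,$$
and $H(u,z)=z$ otherwise. Then $H$ is continuous and satisfies (a) and (b). If $\tau(H(1,z))>c-\varepsilon$, then $\lambda(z)=0$ and $H(1,z)=\Phi(z,0)$.

It remains to prove the following assertion. *If $\tau(z_k)\to c$ and $\tau(\Phi(z_k,0))\to c$, then a subsequence of $\Phi(z_k,0)$ converges to an element of $K_c$.* This gives (c) by contradiction. Applied to a constant sequence, it gives (d).

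Apply Lemma 3.2 with $r_k=L(z_k)$. The curves $\Phi(z_k,0)$ converge to the future pointing affine parameterization of a backward geodesic $\sigma:[0,r]\to\mathcal M$ from $\gamma(c)$ to $p$. Now apply Lemma 2.4 with $\varphi_k=\hat z_k$ and $v_k=-\dot\sigma(r)$. It shows that $\sigma$ lies in $\Lambda$, except possibly for an arbitrarily short arc at $\gamma(c)$. Since $\gamma(c)\in\Lambda$, the limit is a light ray. $\square$

**Corollary 3.5.** *If $K_c=\emptyset$, there is $\varepsilon>0$ such that $\mathcal B^s\subset\mathcal B^{s'}$ is a homotopy equivalence whenever $c-\varepsilon\le s\le s'\le c+\varepsilon$.*

**Proof.** Take $\mathcal U=\emptyset$. The homotopy $H$ preserves both sublevels and ends in $\mathcal B^{c-\varepsilon}$. $\square$

## 4. THE ARRIVAL TIME NEAR A LIGHT RAY

Fix $w\in\mathcal G$ and put $c=\tau(w)$. Choose $N$ so large that, with $t_i=i/N$, each arc $w([t_{i-1},t_i])$ lies in a member of the convex covering. In this section vertical arcs are taken as short as necessary. All the curves constructed will be close to $w$, and hence contained in $\Lambda$.

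For $0<i<N$, let $P_i$ be a small $(n-2)$-disc through $w(t_i)$, whose tangent space there is complementary to the plane spanned by $W$ and $\dot w$. The vertical arcs through $P_i$ form a timelike hypersurface $\Sigma_i$ transversal to $w$. Let $E$ be a small ball in $P_1\times\dots\times P_{N-1}$ centered at $\xi^0=(w(t_i))_i$.

For $\xi\in E$, let $e(\xi)\in\mathcal B$ be the following curve. It starts at $p$ and follows the successive links to the vertical arcs through $\xi_1,\dots,\xi_{N-1}$, and finally the link to a short arc of $\gamma$ around $\gamma(c)$. The $i$-th link is parameterized affinely on $[t_{i-1},t_i]$. Then $e(\xi^0)=w$, and $f=\tau\circ e$ is smooth by Lemma 2.2.

**Lemma 4.1.** *The point $\xi^0$ is critical for $f$, with Morse index $\mu(w)$ and nullity $\nu(w)$. It is an isolated critical point if and only if $w$ is isolated.*

**Proof.** Let $z=e(\xi)$, and let $V$ be the variation field produced by a vector $\dot\xi$. On each link, $V$ comes from a variation through lightlike geodesics, so $\langle V,\dot z\rangle$ is constant there. Moreover $V(0)=0$ and $V(1)=df(\dot\xi)\,\dot\gamma$.

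Choose constants $a_i>0$ such that each vector
$$\Delta_i=a_i\dot z(t_i^-)-a_{i+1}\dot z(t_i^+)$$
is orthogonal to $W$. Summing over the links gives
$$a_N\langle\dot\gamma,\dot z(1)\rangle\,df(\dot\xi)=-\sum_{i=1}^{N-1}\langle V(t_i),\Delta_i\rangle .$$
The vector $V(t_i)$ is tangent to $\Sigma_i$ and projects along $W$ onto $\dot\xi_i$. Thus $\xi$ is critical if and only if each $\Delta_i$ is normal to $\Sigma_i$.

Two lightlike vectors with the same tangential part, which cross the timelike hypersurface $\Sigma_i$ in the same direction, are equal. So $\xi$ is critical exactly when all $\Delta_i$ vanish, that is, when $z$ is a reparameterized light ray. Conversely, a light ray near $w$ crosses each $\Sigma_i$ once near $t_i$, and so it determines a critical point near $\xi^0$. This proves the assertion about isolation.

At $\xi^0$ we have $V(0)=V(1)=0$ and $\langle V,\dot w\rangle=0$. The energy $\int_0^1\langle\dot z,\dot z\rangle\,dt$ vanishes on $e(E)$. In its second variation the terms at the breaks cancel, because $w$ is smooth. We obtain
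$$-\langle\dot\gamma(c),\dot w(1)\rangle\,d^2f(\dot\xi,\dot\xi)=\int_0^1\big(\langle D_tV,D_tV\rangle-\langle R(V,\dot w)\dot w,V\rangle\big)\,dt .$$
The coefficient on the left is positive. The right side is the index form on the bundle $\dot w^\perp/\mathbb R\dot w$, whose metric is positive definite.

If $V(t_i)$ is parallel to $\dot w$, it vanishes by transversality, and then $\dot\xi_i=0$. So the map sending $\dot\xi$ to the class of $V$ is injective. By a dimension count, it is an isomorphism onto the space of broken Jacobi fields of the quotient bundle which vanish at $0$ and $1$ and have breaks only at the $t_i$. By the Morse index theorem ([20, §15], and [3, §10.3] for the lightlike case), the index form has index $\mu(w)$ and nullity $\nu(w)$ on this space. $\square$

**Lemma 4.2.** *There are an open neighborhood $\mathcal U$ of $w$ in $\mathcal B$, a continuous map $\pi:\mathcal U\to E$, and a homotopy $F:[0,1]\times\mathcal U\to\mathcal B$ from the inclusion to $e\circ\pi$, such that $\tau(F(u,z))\le\tau(z)$. If $e(\xi)\in\mathcal U$, then $F(u,e(\xi))=e(\xi)$ and $\pi(e(\xi))=\xi$.*

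**Proof.** Let $z$ be close to $w$, and let $\mathbf s=(s_i)$ be a partition of $[0,1]$ close to $\mathbf t=(t_i)$. Let $\Gamma_i$ be the vertical arc through $z(s_i)$ for $0<i<N$, and let $\Gamma_N$ be the short arc of $\gamma$.

For $\lambda\in[s_{i-1},s_i]$, define a curve $\Psi(z,\mathbf s,\lambda)$ as follows. It equals $z$ on $[0,\lambda]$, and it is the link from $z(\lambda)$ to $\Gamma_i$ on $[\lambda,s_i]$. On the remaining intervals it follows the successive links to $\Gamma_{i+1},\dots,\Gamma_N$. All links are parameterized affinely.

The map $\Psi$ is continuous, with $\Psi(z,\mathbf s,1)=z$ and $\Psi(w,\mathbf s,\lambda)=w$. By Lemma 2.2 and induction, the link to $\Gamma_j$ ends no later than $z(s_j)$. Hence $\tau(\Psi(z,\mathbf s,\lambda))\le\tau(z)$.

The homotopy $F$ has three stages. First deform $z$ into $z_1=\Psi(z,\mathbf t,0)$. The curve $z_1$ is close to $w$ in the piecewise $C^1$ sense. It therefore crosses $\Sigma_i$ at a unique parameter $s_i(z)$ near $t_i$, and this parameter depends continuously on $z$.

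Next deform $z_1$ into $\Psi(z_1,\mathbf s(z),0)$. This curve has its vertices on the $\Sigma_i$, so it is a piecewise affine reparameterization of $e(\pi(z))$ for a unique $\pi(z)\in E$.

Finally move the break parameters linearly from $s_i(z)$ to $t_i$. All three stages fix the curves $e(\xi)$. $\square$

**Proposition 4.3.** *Let $w$ be isolated.*

(a) *The spaces $C_l(w)$ are finite dimensional, and they vanish unless $\mu(w)\le l\le\mu(w)+\nu(w)$. If $\nu(w)=0$, then $\mathcal P_w=\kappa^{\mu(w)}$.*

(b) *There are an open neighborhood $\mathcal U_w$ of $w$ and a homotopy $G:[0,1]\times\mathcal U_w\to\mathcal B$ such that $G(0,z)=z$, $\tau(G(u,z))\le\tau(z)$, and $G(1,\mathcal U_w)\subset\mathcal B^c$.*

**Proof.** (a) The maps $e$ and $\pi$ induce maps between the pairs
$$(\{f<c\}\cup\{\xi^0\},\{f<c\})\quad\text{and}\quad(\mathcal B^{<c}\cup\{w\},\mathcal B^{<c}),$$
after restriction to neighborhoods of $\xi^0$ and $w$. By excision, these restrictions do not change the homology. By Lemma 4.2, the two maps are mutually inverse in homology.

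The homology of the first pair is the usual critical group of $f$ at $\xi^0$. Indeed, a local negative gradient flow fixes $\xi^0$ and pushes the other nearby points of $\{f\le c\}$ into $\{f<c\}$. The assertions now follow from Lemma 4.1 and the Gromoll–Meyer theorem ([13], [8, Ch. I, §§4–5]). That theorem gives precisely these properties for an isolated critical point of a smooth function on a finite dimensional manifold.

(b) After applying $F$, it suffices to deform a neighborhood of $\xi^0$ into $\{f\le c\}$ without raising $f$. This is the local form of the second deformation lemma [8, Ch. I, §3], whose proof we recall. A negative gradient trajectory which crosses a given small annulus around $\xi^0$ lowers $f$ by at least a fixed amount. Thus trajectories starting close enough to $\xi^0$ remain close to it as long as $f>c$. Each of them reaches the level $c$ or converges to $\xi^0$. Move each point with $f>c$ along its trajectory so that $f$ decreases linearly to $c$, and keep the other points fixed. The same estimate on arbitrarily small annuli gives continuity at $\xi^0$. $\square$

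## 5. PROOFS OF THEOREM 1.3 AND COROLLARY 1.5

**Proof of Theorem 1.3.** By Lemma 2.5(b), the rays arriving during a compact subinterval of $I$ form a compact set. By $\mathrm G_2)$ this set is finite. The assertions about $\mathcal P_w$ and about rays of nullity zero follow from Lemma 4.1 and Proposition 4.3(a). It remains to prove (1.1).

Let $c\in I$. Take pairwise disjoint neighborhoods $\mathcal U_w$, for $w\in K_c$, as in Proposition 4.3(b). Apply Proposition 3.4 to their union $\mathcal U$. Let $\chi:\mathbb R\to[0,1]$ be continuous, equal to $0$ on $]-\infty,c-\varepsilon/2]$ and to $1$ on $[c,+\infty[$.

Follow $H$ by the deformation of $\mathcal B^{c-\varepsilon}\cup\mathcal U$ which sends $z\in\mathcal U$ to $G(u\chi(\tau(z)),z)$ and fixes all points with $\tau\le c-\varepsilon/2$. The resulting homotopy never takes $\tau$ above its initial value, and it brings $\mathcal B^{c+\varepsilon}$ into $\mathcal B^c$. Consequently,
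$$\mathcal B^c\subset\mathcal B^s\ \text{ is a homotopy equivalence for }c\le s\le c+\varepsilon.\tag{5.1}$$

By Proposition 3.4(a), (b) and (d), the inclusion of $(\mathcal B^{<c}\cup K_c,\mathcal B^{<c})$ into $(\mathcal B^c,\mathcal B^{<c})$ is a homotopy equivalence of pairs. By excision,
$$H_l(\mathcal B^c,\mathcal B^{<c})\cong\bigoplus_{w\in K_c}C_l(w).\tag{5.2}$$

Put $c_0=a$, and let $c_1<c_2<\dots$ be the arrival times of the rays in $I\setminus\{a\}$. Suppose that $s\in I$, $s>c_j$, and no ray arrives in $]c_j,s]$. Then (5.1), Corollary 3.5 and a finite covering of $[c_j,s]$ show that $\mathcal B^{c_j}\subset\mathcal B^s$ is a homotopy equivalence. Singular chains have compact support, so $H_*(\mathcal B^{<c_{j+1}},\mathcal B^{c_j})=0$. By (5.2),
$$H_l(\mathcal B^{c_{j+1}},\mathcal B^{c_j})\cong\bigoplus_{w\in K_{c_{j+1}}}C_l(w).$$
For the same reason, $H_l(\mathcal B^b,\mathcal B^a)$ is the direct limit of the finite dimensional spaces $A_{l,j}=H_l(\mathcal B^{c_j},\mathcal B^a)$.

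Let $s_l$ and $q_l$ be the sums over $j$ of the dimensions of the kernels and of the cokernels, respectively, of the maps $A_{l,j}\to A_{l,j+1}$. Put $s_{-1}=0$. By the exact sequences of the triples $(\mathcal B^{c_{j+1}},\mathcal B^{c_j},\mathcal B^a)$, the coefficient of $\kappa^l$ on the left of (1.1) is $q_l+s_{l-1}$.

Since $A_{l,0}=0$, the dimension of $A_{l,j}$ is the difference of the partial sums defining $q_l$ and $s_l$. If $s_l=\infty$, it follows that $q_l=\infty$. If $s_l<\infty$, the maps are eventually injective. In both cases
$$q_l=\dim H_l(\mathcal B^b,\mathcal B^a)+s_l .$$
This is (1.1), with $S=\sum_l s_l\kappa^l$. $\square$

**Proof of Corollary 1.5.** Choose $a$ with $\gamma(a)\notin J^+(p,\Lambda)$, so that $\mathcal B^a=\emptyset$. If $\mathcal B\neq\emptyset$, put $c=\inf\tau\ge a$. Then $\mathcal B^{c-\varepsilon}$ is empty and $\mathcal B^{c+\varepsilon}$ is not. By Corollary 3.5, $K_c\ne\emptyset$. This proves (a).

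If there are only finitely many rays, they are all isolated. Then (1.1), with $b=\beta$ and $\kappa=1$, shows that $H_*(\mathcal B;\mathbb K)$ is finite dimensional. On the other hand, the loop space of a connected noncontractible manifold has infinite dimensional homology over some field. This is clear if the fundamental group is infinite, and otherwise it follows from Serre's theorem [25] applied to the universal covering. This proves (b). $\square$

## 6. NECESSITY OF THE CONVEXITY ASSUMPTION: PROOFS OF THEOREMS 1.6 AND 1.7

We no longer assume (A). We use two classical results.

*Bony's theorem* [4, Théorème 2.1]. Let $Z$ be a closed subset of an open set $\mathcal N\subset\mathbb R^m$, and let $X$ be a smooth vector field on $\mathcal N$. Suppose that, whenever an open ball $B\subset\mathcal N\setminus Z$ has a point $v\in Z$ on its boundary, $X(v)$ is tangent to $\partial B$. Then every integral curve of $X$ which meets $Z$ is contained in $Z$.

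*The Chow–Rashevskii theorem* [21, Ch. 2]. Any two points of a connected contact manifold of dimension at least three are joined by finitely many integral arcs of vector fields tangent to the contact distribution.

**Lemma 6.1.** *Let $n\ge3$, and suppose that* (A) *fails. Then there is a smooth family $w_u:[0,1]\to\mathcal M$, $u\in[0,u_0[$, of future pointing lightlike geodesics such that:*

(a) *$w_u$ is contained in $\Lambda$ for $u>0$;*

(b) *the set $\{t:w_0(t)\notin\Lambda\}$ is a nonempty finite subset of $]0,1[$;*

(c) *the variation field $J$ at $u=0$ satisfies $\langle J,\dot w_0\rangle<0$.*

**Proof.** Let $w_k\to w$ violate (A). We may take these geodesics to be future pointing. Choose a small spacelike hypersurface $\Sigma\subset\Lambda$ through $w(0)$. Consider the bundle over $\Sigma$ of lightlike vectors $v$ with $\omega(v)=\omega(\dot w(0))$, and let $\mathcal N$ be a small coordinate ball around $\dot w(0)$ in it. Each $v\in\mathcal N$ defines a geodesic $g_v:[0,1]\to\mathcal M$ with both endpoints in $\Lambda$.

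The set $Z=\{v:g_v\not\subset\Lambda\}$ is closed and nonempty. It is not all of $\mathcal N$: for large $k$, the geodesic $w_k$ becomes some $g_v\subset\Lambda$ after a slight adjustment of its ends.

We recall the contact structure of the space of lightlike geodesics (see [1]). The space $T_v\mathcal N$ has dimension $2n-3$. It is identified with the space of Jacobi fields $J$ along $g_v$ for which $\langle J,\dot g_v\rangle$ is constant, modulo the Jacobi fields tangent to $g_v$. The form $\theta(J)=-\langle J,\dot g_v\rangle$ is the canonical contact form of a cosphere bundle of $\Sigma$.

Suppose that every ball $B\subset\mathcal N\setminus Z$ touching $Z$ did so with tangent hyperplane $\ker\theta$. Then the two theorems above would give $Z=\mathcal N$. So there are an open ball $B\subset\mathcal N\setminus Z$ and a point $v\in Z\cap\partial B$ with
$$T_v\partial B\ne\ker\theta_v.\tag{6.1}$$

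Let $g_v(t)\notin\Lambda$, so that $0<t<1$. The nearby lightlike geodesics through $g_v(t)$ form a smooth family in $Z$, which cannot enter $B$. Its tangent space is
$$S_t=\{J:\ J(t)\text{ is parallel to }\dot g_v(t)\}.$$
This space has dimension $n-2$, and it lies both in $\ker\theta_v$ and in $T_v\partial B$.

If two such parameters $t\ne t'$ were nonconjugate, we would have $S_t\cap S_{t'}=0$. Then $S_t+S_{t'}=\ker\theta_v$, contradicting (6.1). Sufficiently close parameters are never conjugate. Hence the compact set $\{t:g_v(t)\notin\Lambda\}$ is finite.

By (6.1), some vector $J\in T_v\mathcal N$ points strictly into $B$ and has $\theta(J)>0$. The family $w_u=g_{v+uJ}$ has the required properties. $\square$

**Proof of Theorem 1.6.** Take the family of Lemma 6.1, and a parameter $t_0$ with $w_0(t_0)\notin\Lambda$. By strong causality, $w_0(t_0)$ has a causally convex open neighborhood $U$ which is relatively compact in a convex set. Choose $t_1<t_0<t_3$ so that $w_0([t_1,t_3])\subset U$ and $t_0$ is the only parameter in $[t_1,t_3]$ at which $w_0$ is outside $\Lambda$. Put $p=w_0(t_1)$. Let $\gamma$ be a short future timelike curve in $U\cap\Lambda$, missing $p$, with $\gamma(0)=w_0(t_3)$.

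Every causal curve from $p$ to $\gamma$ stays in $U$. This has three consequences. First, there are no ghost rays, since no inextendible geodesic remains in $\overline U$. Second, the only lightlike geodesic from $p$ to $\gamma$ is the link $w_0|_{[t_1,t_3]}$, which is not contained in $\Lambda$; thus $\mathcal G=\emptyset$. Third, by (C2), every causal curve from $p$ to $\gamma(0)$ runs along this link. Hence $\gamma(0)\notin J^+(p,\Lambda)$ and $\mathcal B^0=\emptyset$.

Now fix $s>0$. Choose $t_2>t_1$ so close to $t_1$ that $w_0([t_1,t_2])$ lies in a convex subset of $\Lambda$, and put $X_u=\exp_p^{-1}w_u(t_2)$. By the Gauss lemma,
$$\frac{d}{du}\Big|_{u=0}\langle X_u,X_u\rangle=2(t_2-t_1)\langle J,\dot w_0\rangle<0 .$$
Therefore $w_u(t_2)\in I^+(p,\Lambda)$ for small $u>0$. The arc $w_u([t_2,t_3])$ lies in $\Lambda$. For small $u$, its endpoint is in the chronological past of $\gamma(s)$ in $\Lambda$. Hence $\gamma(s)\in J^+(p,\Lambda)$, and $\mathcal B^s\ne\emptyset$ by Lemma 2.3.

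It follows that $J^+(p,\Lambda)$ is not closed in $\Lambda$. Moreover, for $a=0<b$, the left side of (1.1) vanishes, while the right side has a positive constant term. $\square$

**Proof of Theorem 1.7.** Clearly (b) implies (a). Conversely, assume (a) and let $K\subset\Lambda$ be compact. By global hyperbolicity, the lightlike segments with endpoints in $K$ lie in a compact subset of $\mathcal M$ and have bounded length. So every sequence of such segments in $\Lambda$ has a subsequence converging to a point of $K$ or to a lightlike segment with endpoints in $K$. By (A) the limit lies in $\Lambda$. This proves (b).

There are no ghost rays, because the compact set $J^+(p,\mathcal M)\cap J^-(\gamma(c),\mathcal M)$ contains no inextendible causal curve. Hence (a) implies (c), by Theorem 1.3.

Assume (a), and suppose that $q\in\Lambda$ belongs to the closure of $J^+(p,\Lambda)$ but not to $J^+(p,\Lambda)$. Take a short future timelike curve $\gamma$ in $\Lambda$, missing $p$, with $\gamma(0)=q$. Then $\mathcal B^0=\emptyset$, and in particular $K_0=\emptyset$. For $s>0$, the chronological past of $\gamma(s)$ in $\Lambda$ is a neighborhood of $q$, so it meets $J^+(p,\Lambda)$. By Lemma 2.3, $\mathcal B^s\ne\emptyset$. This contradicts Corollary 3.5 at $c=0$, and so (d) holds.

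Condition (A) is invariant under time reversal, so the causal pasts are closed as well. Since $\Lambda$ is causal, (e) follows. Trivially (e) implies (d). So far only $n\ge2$ has been used. If $n\ge3$, each of (c) and (d) implies (a), by Theorem 1.6. $\square$

## APPENDIX. COMPARISON WITH THE EARLIER ASSUMPTIONS

Theorem 1.5 of [12] assumes nonconjugacy, which gives $\mathrm G_2)$, and the existence of the vector field mentioned in the Introduction. Its assumptions also include the following.

(i) Every lightlike geodesic in $\overline\Lambda$ with endpoints in $\Lambda$ is contained in $\Lambda$.

(ii) The curve $\gamma$ is injective and has a point outside $J^+(p,\Lambda)$.

(iii) For every $c$, every sequence in $\mathcal B^c$ has a subsequence which converges uniformly in $\overline\Lambda$, up to reparameterization.

**Proposition A.1.** *Under* (i)–(iii), *condition* (A) *holds, there are no ghost rays, and the topology of $\mathcal B$ is the uniform topology. Hence Theorem 1.3 contains* [12, Theorem 1.5].

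**Proof.** A limit of geodesics of $\Lambda$ lies in $\overline\Lambda$, so (i) gives (A).

Let $\sigma:[0,r_*[\,\to\mathcal M$ be a ghost ray at $c$. Choose $r_k\uparrow r_*$ and $z_k\in\mathcal B$, with $\tau(z_k)\to c$ and $L(z_k)\ge r_k$, such that $\hat z_k$ is within $1/k$ of $\sigma$ on $[0,r_k]$. By (iii) and Lemma 2.1, a subsequence of the $z_k$ has bounded length and stays in a compact set. The same is then true of $\sigma$. So $\sigma$ is extendible, a contradiction.

Finally, let $z_k,z\in\mathcal B$ with $z_k\to z$ uniformly. By (ii), the only possible cluster values of $\tau(z_k)$ are $\tau(z)$ and $\beta$. Suppose that $\beta$ is one, and fix $s>\tau(z)$. Then some point $\gamma(s')$ with $s'>s$ lies in the chronological past of $\gamma(s)$ in $\Lambda$. By Lemma 2.3 there is a nonconstant broken lightlike loop at $\gamma(s)$. Running around it repeatedly gives elements of $\mathcal B^s$ of unbounded length, contrary to (iii) and Lemma 2.1. Thus $\tau$ is continuous for the uniform topology. $\square$

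**Example A.2.** Let $\Lambda=\mathcal M$ be Minkowski spacetime with an event $o$ in the chronological future of $p$ removed. Let $\gamma$ be a complete inertial observer missing $p$ and $o$, which meets the future light cone of $o$ at time $c_0$. Assumption (iii) fails for all $c>c_0$, since trial curves can pass arbitrarily close to $o$. A ghost ray must run into $o$, so it can occur only at $c_0$. Thus $\mathrm G_1)$ holds on every interval not containing $c_0$.

**Example A.3.** In the Minkowski plane with metric $-du\,dv$, oriented so that $u$ and $v$ increase to the future, let
$$\Lambda=\big(\,]0,1[\,\times\,]0,3[\,\big)\cup\big(\,]0,3[\,\times\,]2,3[\,\big),\qquad p=(\tfrac12,\tfrac12).$$
Every lightlike line meets $\Lambda$ in an interval, so (A) holds. Take any smooth timelike field on the plane, and a small $\eta>0$. Followed towards the past, the integral curve through $(2,2+\eta)$ leaves $\Lambda$ before it leaves $J^+(p,\Lambda)$. So no timelike field on the plane carries $J^+(p,\Lambda)$ backwards to $\Lambda\setminus J^+(p,\Lambda)$ within $\Lambda$. The procedure of Section 3 does not need such a field.
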